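\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\dl}{\partial_{\bar\lambda}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{statement}{Statement}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{center}
\large Asymptotic stability and blow-up of line solitons\\ for the Novikov--Veselov equation
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\textbf{Abstract.} The KdV soliton of amplitude $2\kappa^2$ is proved to be an asymptotically stable solution of the Novikov--Veselov equation on the plane at every energy $E<-\kappa^2$. At every energy $E>-\kappa^2$ it has arbitrarily small Schwartz perturbations which blow up in finite time. The stability theorem allows Schwartz perturbations of any size that keep $E$ below the spectrum, and it also covers Y-shaped and tree-like resonant solitons.

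\section{Introduction}

The Novikov--Veselov equation at energy $E\in\R$,
\begin{equation}\label{NV}
\partial_t v=4\,\Re\big(4\partial^3v+\partial(vw)-E\,\partial w\big),\qquad
\bar\partial w=-3\,\partial v,\qquad v=\bar v,
\end{equation}
is an integrable version of KdV with two space variables \cite{M,NV}. Here $x=(x_1,x_2)\in\R^2$, $z=x_1+ix_2$, $\partial=\partial_z$ and $\bar\partial=\partial_{\bar z}$. The evolution is equivalent to Manakov's relation
\begin{equation}\label{triple}
\begin{gathered}
\partial_tL_v+L_vA+A^*L_v=0,\\
L_v=-\Delta+v-E,\qquad A=8\partial^3+2w\partial+8\bar\partial^3+2\bar w\bar\partial .
\end{gathered}
\end{equation}
Each KdV soliton gives a line soliton of (\ref{NV}):
\begin{equation}\label{line}
v=U_\kappa(X)=-\frac{2\kappa^2}{\cosh^2\kappa X},\qquad w=-3v,\qquad X=x_1+(8\kappa^2+6E)t,\quad\kappa>0.
\end{equation}

Kazeykina and Novikov \cite{KN} proved that at negative energy no soliton is exponentially localized in both variables. Kazeykina \cite{K2} also excluded the decay $O(|x|^{-3-\varepsilon})$. This leads to the question whether line solitons play the role which solitons play for KdV: are they stable, and do they describe the solution at large times? As far as we know, this has been studied only numerically. Transverse instability at $E=0$ was found in \cite{CMS}. Kazeykina and Klein \cite{KK} observed stability, formation of lumps or blow-up, depending on the energy and the data. We show that stability is decided by the position of $E$ relative to $-\kappa^2$, the bottom of the spectrum of $-\Delta+U_\kappa$.

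We prove stability for a larger family. Any negative energy can be scaled to $E=-1$. Take $n\ge2$ distinct unit vectors $\omega_j=(\cos\varphi_j,\sin\varphi_j)$ \emph{lying in an open half-circle}, and for $s\in\R^n$ put
\begin{equation}\label{tree}
\Theta(x,t;s)=\sum_{j=1}^ne^{\omega_j\cdot x+2t\cos3\varphi_j+s_j},\qquad
V=-2\Delta\ln\Theta,\qquad W=24\,\partial^2\ln\Theta .
\end{equation}
These are solutions of (\ref{NV}). For $n=2$ they are the line solitons of all directions with $\kappa=|\omega_1-\omega_2|/2<1$. For $n=3$ they are Y-shaped, and in general they are concentrated along a tree with $n$ unbounded edges.

By a perturbation of a solution $(V,W)$ we mean a solution $(v,w)$ such that $v-V$ and $w-W$ are continuous functions of $t$ with values in $H^\infty=\bigcap_kH^k(\R^2)$. The norms $C^k$ are taken over the whole plane.

\begin{theorem}\label{stab}
Let $E=-1$, $s^0\in\R^n$, and let $p$ be a real Schwartz function such that
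\begin{equation}\label{below}
\inf\operatorname{spec}\big(-\Delta+V(\cdot,0;s^0)+p\big)>E .
\end{equation}
Then:
\begin{enumerate}
\item The soliton (\ref{tree}) with $s=s^0$ has a unique perturbation $(v,w)$ such that $v(\cdot,0)=V(\cdot,0;s^0)+p$. It exists for all $t\in\R$ and is bounded on $\R^2\times\R$ with all its derivatives.
\item There is a smooth function $s(x,t)$ with values in $\R^n$ such that, for every $k$, the quantity
\[
d_k(t)=\big\|(v,w)(\cdot,t)-(V,W)\big(\cdot,t;s(\cdot,t)\big)\big\|_{C^k}+\|\nabla_{x,t}\,s(\cdot,t)\|_{C^k}
\]
tends to $0$ as $t\to\pm\infty$.
\item Condition (\ref{below}) holds for all small $p$, and $\sup_td_k(t)\to0$ as $p\to0$ in the Schwartz space.
\end{enumerate}
\end{theorem}

Thus a perturbation satisfying (\ref{below}), however large, creates no new soliton, localized or not, and changes no amplitude. Only slowly varying phase shifts remain. For (\ref{line}) with $E=-1$ take $\omega_{1,2}=(\pm\kappa,\sqrt{1-\kappa^2})$. For large $|t|$ the equation $2\kappa X+s_1-s_2=0$ defines a curve $X=\xi(x_2,t)$. After scaling we obtain, for every $E<-\kappa^2$,
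\[
\sup_x\Big(\big|v(x,t)-U_\kappa\big(X-\xi(x_2,t)\big)\big|+|\partial_{x_2}\xi|+|\partial_t\xi|\Big)\to0,\qquad t\to\pm\infty .
\]
The threshold $E=-\kappa^2$ is sharp.

\begin{theorem}\label{blow}
Let $E>-\kappa^2$. There are $T\in\R$ and a solution of (\ref{NV}) on $(-\infty,T)$ with the following properties. The differences $v-U_\kappa(X)$ and $w+3U_\kappa(X)$ are Schwartz functions of $(X,x_2)$, and they tend to $0$ exponentially in every Schwartz seminorm as $t\to-\infty$. Their norms in $L^2$ and in $L^\infty$ tend to infinity as $t\to T$.
\end{theorem}

In particular, at $E\ge0$ every soliton (\ref{line}) is unstable by blow-up. We do not treat the case $E=-\kappa^2$ or multi-line solitons other than (\ref{tree}), and we obtain no rate of convergence in Theorem \ref{stab}.

Theorem \ref{stab} is derived in Section \ref{s3} from Propositions \ref{remove} and \ref{decay}. The first removes the soliton by a Moutard transformation. The remainder is in general large, and we control it only in $L^q$ with $q>3/2$. The second shows that such a remainder disperses. Its proof ends with a theorem on the absence of localized reflectionless potentials, a counterpart in $H^{-1}$ of Proposition 3.2 of \cite{KN}. Theorem \ref{blow} is proved in Section \ref{s4} by a double Moutard transformation, the device used by Taimanov and Tsarev \cite{TT} to construct rational blow-up solutions at $E=0$.

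Several other ideas are borrowed. Miura and B\"acklund maps were applied to soliton stability in \cite{MV,MT,P}. A Fredholm determinant serves as a coercive conserved quantity in \cite{KVZ}. The Liouville theorem for Beltrami inequalities was applied to exponentially growing solutions in \cite{AP}. The passage to reflectionless limits is modelled on Remling's theorem \cite{R}, and Lemma \ref{direction} on Newman's argument in first-passage percolation \cite{Ne}.

Earlier global results for (\ref{NV}) on the plane concern decaying data. See \cite{GN,K1} for $E<0$ with nonsingular scattering data, and \cite{MP,NPT,LT} for $E=0$. For the KP-II equation, which is the formal limit $E\to-\infty$, stability under small perturbations is studied in \cite{Mi1,P,Wu}, and spectral stability of Y-shaped solitons in \cite{Mi2}.

\section{The linear problem and scattering at a fixed negative energy}\label{s2}

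This section collects known facts. Except in Statement \ref{moutard} and Section \ref{s4}, we take $E=-1$. We write $D^j$ for derivatives of order $j$ in $x$, $B_N(x)$ for discs, and $\langle x\rangle=(1+|x|^2)^{1/2}$. The notation $L_v>0$ means that $\inf\operatorname{spec}L_v>0$. We put
\[
\X=\bigcap_kW^{k,7/4}(\R^2)\subset H^\infty .
\]

\begin{statement}\label{cauchy}
Real data $v_0\in H^\infty$ give a unique maximal solution with $v,w$ continuous in $H^\infty$. As long as $\|v\|_{C^1}+\|w\|_{C^1}\le M$, it can be continued, and $\|v(t)\|_{H^k}\le e^{C_kM|t|}\|v_0\|_{H^k}$. If two solutions obey this $C^1$ bound and one is a perturbation of the other, then the $L^2$ norm of their difference grows at most by the factor $e^{CM|t|}$.
\end{statement}

This is the classical energy method. The only nonstandard term is $v\,\Re\partial w$. The map $v\mapsto\Re\partial w$ is a skew-adjoint homogeneous multiplier of order one, so this term is handled by Calder\'on's commutator estimate. See \cite{KM} for a finer local theory.

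Consider the linear system
\begin{equation}\label{lin}
L_v\theta=0,\qquad\partial_t\theta=A\theta .
\end{equation}

\begin{statement}[Moutard transformation; see {\cite[\S4.1]{TT}}]\label{moutard}
Let $(v,w)$ solve (\ref{NV}), and let $\theta,\chi$ be real solutions of (\ref{lin}). There is a closed form
\[
d\Omega=(\theta\,\partial_{x_2}\chi-\chi\,\partial_{x_2}\theta)\,dx_1-(\theta\,\partial_{x_1}\chi-\chi\,\partial_{x_1}\theta)\,dx_2+J\,dt,
\]
where $J$ is bilinear in $\theta,\chi$ and their $x$-derivatives, with coefficients affine in $w,\bar w$. Where $\theta\ne0$, the pair $(v-2\Delta\ln|\theta|,\ w+24\,\partial^2\ln|\theta|)$ solves (\ref{NV}), and $1/\theta$ and $\Omega/\theta$ solve the corresponding system (\ref{lin}).
\end{statement}

If $\theta=e^f$ is a positive solution of $L_v\theta=0$ on $\R^2$, then Harnack's inequality and interior estimates give
\begin{equation}\label{harnack}
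\Delta f+|\nabla f|^2=1+v,\qquad\|\nabla f\|_{C^k}\le C(k,\|v\|_{C^k}).
\end{equation}

We turn to scattering. For $|\lambda|\ge1$ put
\[
\phi=\tfrac12(\lambda z+\bar z/\lambda)+t(\lambda^3+\lambda^{-3}).
\]
Let $g_\lambda$ be the inverse Fourier transform of the reciprocal of the symbol of $\Delta+2\lambda\bar\partial+2\lambda^{-1}\partial$. The Faddeev solution of $L_v\psi=0$ is defined by
\begin{equation}\label{fad}
\psi=e^\phi\mu,\qquad\mu=1+g_\lambda*(v\mu).
\end{equation}
For $|\lambda|>1$ the symbol has two simple zeros, so $\hat g_\lambda\in L^{7/4}$. Hence $g_\lambda*F$ tends to zero at infinity for $F\in L^{7/4}$, and by scaling
\begin{equation}\label{gl}
\|g_\lambda*F\|_{L^\infty}\le C|\lambda|^{-6/7}\|F\|_{L^{7/4}},\qquad|\lambda|\ge2 .
\end{equation}
For $|\lambda|=1$ the gradient of $\phi$ is a real unit vector $\omega$, and we write $\psi=\psi_\omega$. In this case $g_\lambda=-e^{-\omega\cdot x}G$, where $G=K_0(|x|)/2\pi$ is the Green function of $1-\Delta$. The asymptotics of $K_0$ give
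\begin{equation}\label{wake}
e^{\omega\cdot x}G\in L^{7/2},\qquad\nabla(e^{\omega\cdot x}G)\in L^{7/4}.
\end{equation}
Moreover, $e^{\omega\cdot x}G$ decays exponentially outside every conic neighborhood of $\omega$.

Let $\mathcal D(\lambda)$ be the modified Fredholm determinant of (\ref{fad}), and let
\[
K=(1-\Delta)^{-1/2}\,v\,(1-\Delta)^{-1/2}.
\]

\begin{statement}[see \cite{GN,HN,N} and {\cite[\S2]{KN}}]\label{scat}
Let $v$ be real, and let $v$ and all its derivatives be $O(|x|^{-5/2})$.
\begin{enumerate}
\item $\mathcal D$ is real and continuous, $\mathcal D(\infty)=1$, and $\mathcal D=\det_2(1+K)$ for $|\lambda|=1$. It vanishes exactly when $\mu=g_\lambda*(v\mu)$ has a nonzero bounded solution.
\item For $|\lambda|>1$ with $\mathcal D(\lambda)\ne0$,
\begin{equation}\label{dbar}
\dl\psi=r\bar\psi,\qquad r(\lambda)=\frac1{4\pi\bar\lambda}\int e^{\phi-\bar\phi}v\mu\,dx,\qquad
\partial_\lambda\dl\ln|\mathcal D|=-|r|^2 .
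\end{equation}
\item If $v$ evolves by (\ref{NV}) in this class, with $w\to0$ at infinity, then, as long as $\mathcal D(\lambda)\neq0$, we have $\partial_t\psi=A\psi$ and $r$ is independent of $t$.
\end{enumerate}
\end{statement}

The spectral parameter of \cite{KN} is $-1/\lambda$, and our signs are those of \cite{K2}. The last identity in (\ref{dbar}) combines the known equations $\dl\ln\mathcal D=-(4\pi\bar\lambda)^{-1}\int v(\bar\mu-1)\,dx$ and $\dl\int v\mu\,dx=4\pi\lambda|r|^2$.

\begin{statement}[{\cite[\S8.5]{AIM}}]\label{beltrami}
Let $\zeta$ be a smooth bounded function on the plane with $|\bar\partial\zeta|\le k|\partial\zeta|+\sigma|\zeta|$, where $k<1$ and $\sigma\in L^{7/4}\cap L^\infty$. Then $\zeta=Ce^{\eta}$, where $C$ is a constant and $\eta$ is continuous and tends to zero at infinity.
\end{statement}

\section{Proof of Theorem \ref{stab}}\label{s3}

We say that a positive function $e^f$ \emph{has direction} $\omega$ if $x_k/|x_k|\to\omega$ for every sequence of points $x_k\to\infty$ with $\liminf f(x_k)/|x_k|\ge1$. We use two lemmas and two propositions, which are proved in Sections \ref{s5}--\ref{s7}.

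\begin{lemma}\label{direction}
Let $v$ be smooth and real, with $\|v\|_{L^\infty}+\|v\|_{H^{-1}}\le M$ and $L_v\ge1/M$. Let $\theta=e^f$ solve $L_v\theta=0$ and have direction $\omega$. Put $\gamma=19/20$ and $m=\max(1,\|\nabla f\|_{L^\infty})$. Then for all $x$, all $N\ge1$ and all unit vectors $\omega'$,
\begin{align}
\max_{\overline{B_N(x)}}f-f(x)&\ge N-CN^\gamma,\label{lower}\\
f(x+N\omega')-f(x)&\le N-cN|\omega'-\omega|^2+CN^\gamma,\label{upper}\\
|\nabla f(x)-\omega|&\le CN^{-1/40}+CN^2e^{(m-1)N}\sup_{B_N(x)}|v| .\label{grad}
\end{align}
The constants $c,C>0$ depend only on $M$.
\end{lemma}

\begin{lemma}\label{transport}
Let $(v,w)$ be a global solution in $H^\infty$. Every positive solution of $L_{v(0)}\theta=0$ extends to a smooth positive solution of (\ref{lin}) for all $t$. If it has direction $\omega$ at $t=0$, it has direction $\omega$ at all times.
\end{lemma}

\begin{proposition}\label{remove}
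Let $\Theta,V$ be taken at $t=0$, $s=s^0$. Then $L_V>0$. Under condition (\ref{below}) there are a real $\tilde v_0\in\X$ with $L_{\tilde v_0}>0$ and positive solutions $\theta_1,\dots,\theta_n$ of $L_{\tilde v_0}\theta_j=0$, with directions $\omega_1,\dots,\omega_n$, such that $h=\ln\big(\sum_j\theta_j/\Theta\big)$ satisfies
\[
\tilde v_0=p+2\Delta h,\qquad D^2h\in L^2,\qquad V\nabla h\in L^2 .
\]
If $p\to0$ in the Schwartz space, then $\tilde v_0\to0$ in $\X$.
\end{proposition}

\begin{proposition}\label{decay}
Let $v_0\in\X$ be real and $L_{v_0}\ge\delta>0$. Then the solution in $H^\infty$ is global, and for all $t$ and $k$
\begin{equation}\label{uniform}
L_{v(t)}\ge c>0,\qquad\|v(t)\|_{H^{-1}}\le C\|v_0\|_{L^2},\qquad\|(v,w)(t)\|_{C^k}\le C_k .
\end{equation}
For fixed $\delta$ the constants are uniform on bounded subsets of $\X$. Moreover, $\|(v,w)(t)\|_{C^k}\to0$ as $t\to\pm\infty$.
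\end{proposition}

\begin{proof}[Proof of Theorem \ref{stab}]
1. Let $(\tilde v,\tilde w)$ be the global solution with data $\tilde v_0$. Extend the $\theta_j$ by Lemma \ref{transport}, and put
\[
f=\ln\sum_j\theta_j,\qquad v=\tilde v-2\Delta f,\qquad w=\tilde w+24\,\partial^2f .
\]
By Statement \ref{moutard} this is a global solution, and it has the required initial value. All its derivatives are bounded, by (\ref{harnack}), (\ref{uniform}) and the evolution equations. For the time derivatives of $\tilde w$ we use here that the Beurling transform $\partial\bar\partial^{-1}$ preserves bounded subsets of $H^{-1}\cap\bigcap_kC^k$.

Let us check that it is a perturbation of the soliton; uniqueness then follows from Statement \ref{cauchy}. Put $f_0=\ln\Theta(x,t;s^0)$ and $h=f-f_0$, and fix a compact time interval. We have
\begin{gather*}
\Delta Dh=D\tilde v-2\nabla f\cdot\nabla Dh-2\nabla h\cdot\nabla Df_0,\\
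\partial_th=\mathcal N(f)-\mathcal N(f_0)+4\,\Re(\tilde w\,\partial f),\qquad
\mathcal N(f)=16\,\Re\big(\partial^3f+3\partial f\,\partial^2f+(\partial f)^3\big).
\end{gather*}
Let $b(x)=|V(x,0;s^0)|$. By (\ref{tree}), $\ln b$ is Lipschitz and $|D^jf_0|\le C_jb$ for $j\ge2$. Put $y=|D^2h|+b|\nabla h|$, a bounded function. Interior estimates for the first equation give, for $j\ge2$,
\begin{equation}\label{loc}
|D^jh(x)|+b(x)|\nabla h(x)|\le C_j\|y\|_{L^2(B_1(x))}+\Gamma_j(x,t),
\end{equation}
with $\Gamma_j(\cdot,t)$ bounded in $L^2$. Each term of $D^j(\mathcal N(f)-\mathcal N(f_0))$ contains a factor $D^ih$ or $\nabla h\,D^if_0$ with $i\ge2$. Hence $\partial_th$ obeys a bound of the form (\ref{loc}) too. Apply Gronwall's lemma to $\int e^{-\varepsilon|x|}y^2dx$ and let $\varepsilon\to0$. We find that $y$ is bounded in $L^2$. Therefore $D^2h$ is continuous in $H^\infty$, as required.

2. Put $s_j=\ln\theta_j-\omega_j\cdot x-2t\cos3\varphi_j$. Lemma \ref{direction} applies to $\theta_j(\cdot,t)$ with constants independent of $t$. So for every $N\geq 1$
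\begin{equation}\label{phase}
\|\nabla s_j(t)\|_{L^\infty}\le CN^{-1/40}+Ce^{CN}\|\tilde v(t)\|_{L^\infty}.
\end{equation}
By Proposition \ref{decay} and interpolation with (\ref{harnack}), $\|\nabla s_j(t)\|_{C^k}\to0$ for all $k$. The functions $v-V(x,t;s(x,t))$, $w-W(x,t;s(x,t))$ and $\partial_ts_j$ are polynomials in $\theta_ie^{-f}$, $\tilde v$, $\tilde w$, $\overline{\tilde w}$ and the $x$-derivatives of $s$. They vanish when $\tilde v$, $\tilde w$ and these derivatives vanish. This proves that $d_k(t)\to0$.

3. Since $L_V>0$, small $p$ satisfy (\ref{below}). Along any sequence $p\to0$ we have $\tilde v_0\to0$ in $\X$. Hence the constants in (\ref{uniform}) and (\ref{phase}) are uniform, and $\tilde v,\tilde w\to0$ in $H^{-1}$, uniformly in $t$. By interpolation the same is true in $C^k$. Now repeat part 2.
\end{proof}

\section{Proof of Theorem \ref{blow}}\label{s4}

Put $\beta=\sqrt{\kappa^2+E}$ and $\ell(k)=\sqrt{k^2+E}$. The interval $\sqrt{\max(0,-E)}<k<\kappa$ is nonempty. Take a nonzero smooth function $g\ge0$ with compact support in it, and define
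\[
\chi_0=-\int g(k)\,e^{-kX+8k(\kappa^2-k^2)t}\sin\big(\ell(k)x_2\big)\,dk .
\]
This function solves (\ref{lin}) with $v=w=0$.

For the soliton (\ref{line}), the operator $A$ acts on solutions of $L_v\theta=0$ as
\[
8\partial_{x_1}^3-12U_\kappa\partial_{x_1}-6U_\kappa'+6E\partial_{x_1},
\]
which is the Lax operator of KdV in a moving frame. By the usual Darboux transformation,
\[
\theta=\frac{\cos\beta x_2}{\cosh\kappa X},\qquad\chi=(\partial_{x_1}-\kappa\tanh\kappa X)\chi_0
\]
solve (\ref{lin}) for the soliton. In Statement \ref{moutard} we may take
\[
\Omega=\frac{\cos(\beta x_2)\,\partial_{x_2}\chi_0+\beta\sin(\beta x_2)\,\chi_0}{\cosh\kappa X}.
\]
Indeed, this function has the required $x_1$-derivative, and both its differential and the closed form tend to zero as $X\to+\infty$. We transform first by $\theta$ and then by $(1+\Omega)/\theta$. It follows that
\[
v=U_\kappa-2\Delta\ln(1+\Omega),\qquad w=-3U_\kappa+24\,\partial^2\ln(1+\Omega)
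\]
solve (\ref{NV}) where $\theta\ne0$ and $1+\Omega>0$. By continuity they solve it wherever $1+\Omega>0$.

On the support of $g$ we have $0<k<\kappa$ and $\ell'\neq0$. So $\Omega$ is a Schwartz function of $(X,x_2)$, and all its seminorms decay exponentially as $t\to-\infty$. On the other hand, at $X=x_2=0$,
\[
\Omega=-\int g(k)\,\ell(k)\,e^{8k(\kappa^2-k^2)t}\,dk\to-\infty,\qquad t\to+\infty .
\]
Hence there is a first time $T$ at which $\min(1+\Omega)=0$. Fix a disc $B$ such that $|\Omega|\le1/2$ outside $B$ for $T-1\le t\le T$. Green's formula gives
\[
\sup_B|\ln(1+\Omega)|\le C+C\|v-U_\kappa\|_{L^2(B)},
\]
and the left side tends to infinity as $t\to T$. The same inequality holds with $w+3U_\kappa$ in place of $v-U_\kappa$, because $\partial^2$ has a bounded fundamental solution and $\nabla\Omega$ is bounded on $\partial B$. \qed

\section{Proofs of Lemmas \ref{direction} and \ref{transport}}\label{s5}

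\begin{proof}[Proof of Lemma \ref{direction}]
By (\ref{harnack}), $|\nabla f|\le C$. So it suffices to consider large $N$.

1. Let $f_R$ be the average of $f$ with a smooth nonnegative kernel at scale $R\ge1$. The corresponding averages of $v$ and of $\Delta f$ are $O(1/R)$. By (\ref{harnack}) and Jensen's inequality, $|\nabla f_R|^2\le1+C/R$. Also $|f-f_R|\le CR$. Taking $R=(1+|x-y|)^{1/2}$, we get
\begin{equation}\label{lip}
|f(x)-f(y)|\le|x-y|+C(1+|x-y|)^{1/2}.
\end{equation}

2. We prove (\ref{lower}). Put $R=N^{1/10}$ and $y_0=x$, and let $y_{i+1}$ be a maximum point of $f$ on $\overline{B_R(y_i)}$.

Each step increases $f$ by at least $1$. To see this, let $\Phi$ be the logarithmic cutoff equal to $1$ on $B_1(y_i)$ and to $0$ outside $B_R(y_i)$. If the increase were smaller than $1$, then
\[
c\,\theta(y_i)^2\le\langle L_v(\Phi\theta),\Phi\theta\rangle=\int|\nabla\Phi|^2\theta^2\le C\theta(y_i)^2/\ln R,
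\]
which is false for large $R$. Consequently a disc of radius $R+1$ contains at most $CR$ of the points $y_i$.

The function $\sigma=(\Delta-1)^{-1}v$ is bounded in $H^1\cap C^{1,1/2}$. So the set where $|\sigma|+|\nabla\sigma|>1/R$ is covered by $CR^6$ unit discs, and $B_R(y_i)$ meets this set for at most $CR^7$ indices $i$. For the other indices, on $B_R(y_i)$,
\[
\Delta e^{f-\sigma}=\big(1-\sigma-2\nabla f\cdot\nabla\sigma+|\nabla\sigma|^2\big)e^{f-\sigma}\ge(1-C/R)\,e^{f-\sigma}.
\]
Comparing circular means with the Bessel function $I_0$, we obtain $f(y_{i+1})-f(y_i)\ge R-C\ln R$. After $\lfloor N/R\rfloor$ steps we are still in $\overline{B_N(x)}$, and $f$ has increased by at least
\[
N-CNR^{-1}\ln R-CR^8\ge N-CN^\gamma .
\]

3. We prove (\ref{upper}). Now put $y_0=x$ and $y_1=x+N\omega'$, and write $f(y_1)-f(y_0)=N-d$. For $i\ge1$ let $y_{i+1}$ be a maximum point of $f$ on the closed disc of radius $N_i=2^iN$ around $y_i$. Write $y_{i+1}-y_i=l_ie_i$ with $|e_i|=1$. By (\ref{lower}) and (\ref{lip}), $N_i/2\le l_i\le N_i$. Hence
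\[
|y_{i+2}-y_i|\le N_i+N_{i+1}-cN_i|e_{i+1}-e_i|^2 .
\]
Estimate $f(y_{i+2})-f(y_i)$ from below by (\ref{lower}) and from above by (\ref{lip}). This gives
\[
cN|e_1-\omega'|^2\le d+CN^\gamma,\qquad|e_{i+1}-e_i|^2\le CN_i^{\gamma-1}\quad(i\ge1).
\]
Thus $e_i$ converges to a vector $e$ with $|e-e_1|^2\le CN^{\gamma-1}$. Moreover, $y_i/|y_i|\to e$ and $f(y_i)/|y_i|\to1$. So $e=\omega$, and $d\ge cN|\omega'-\omega|^2-CN^\gamma$.

4. We prove (\ref{grad}). Assume that $x=0$ and $\theta(0)=1$. Let $\theta^*$ solve $\Delta\theta^*=\theta^*$ in $B_N(0)$ with the boundary values of $\theta$. The Dirichlet Green function is at most $G$, and $\theta(y)\le e^{m|y|}$. So $\theta-\theta^*$ and its gradient at $0$ are bounded by the last term of (\ref{grad}). With the normalized measure on the unit circle,
\[
\theta^*(0)=\frac1{I_0(N)}\int\theta(N\omega')\,d\omega',\qquad
\nabla\theta^*(0)=\frac1{I_1(N)}\int\omega'\,\theta(N\omega')\,d\omega' .
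\]
By (\ref{upper}), if $C_1$ is large, the region $|\omega'-\omega|>C_1N^{-1/40}$ contributes $O(N^{1/2}e^{-N^\gamma})$. Since $I_0(N)/I_1(N)=1+O(1/N)$, estimate (\ref{grad}) follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{transport}]
Let $\theta^0$ be the initial value, and let $Y_k=\theta^0C^{k,1/2}(\R^2)$. Fix a compact time interval. Conjugation by $\theta^0$ turns $L_v+M$ into
\[
-\Delta-2\nabla\ln\theta^0\cdot\nabla+v(t)-v(0)+M .
\]
For large $M$, the maximum principle and Schauder estimates show that $\mathcal R=(L_v+M)^{-1}$ is bounded from $Y_k$ to $Y_{k+2}$. So $\partial_t\theta=A(M\mathcal R)^2\theta$ is a linear ordinary differential equation in every $Y_k$. Let $\theta$ be its solution with initial value $\theta^0$.

Put $\mathcal Q=(1+M\mathcal R)\mathcal R$, so that $(M\mathcal R)^2=1-\mathcal QL_v=1-L_v\mathcal Q$. By (\ref{triple}), the function $e=L_v\theta$ satisfies
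\[
\partial_te=-A^*e-L_vA\mathcal Qe=(\partial_tv)\mathcal Qe-A^*(M\mathcal R)^2e .
\]
The operator on the right is bounded on $Y_k$. Hence $e=0$, and $\theta$ solves (\ref{lin}).

The ratio $\theta/\theta^0$ is continuous in $t$ in the supremum norm. As long as it is positive, (\ref{harnack}) gives $|\partial_t\ln\theta|=|A\theta|/\theta\le C$. Therefore $e^{-C|t|}\le\theta/\theta^0\le e^{C|t|}$ on the whole interval. This proves both assertions.
\end{proof}

\section{Proof of Proposition \ref{remove}}\label{s6}

The statement is invariant under rotations. So we may assume that $f_0=\ln\Theta$ satisfies $\partial_{x_2}f_0\ge\eta>0$. We have
\[
L_V(u/\Theta)=-\Theta^{-1}\mathcal Lu,\qquad\mathcal L=\Delta-2\nabla f_0\cdot\nabla .
\]
Since $\mathcal Le^{\eta x_2}\le-\eta^2e^{\eta x_2}$, the operator $L_V-\eta^2$ has a positive supersolution. Thus $L_V\ge\eta^2$.

\medskip
1. \emph{There is a solution of $\mathcal Lu=pu$ with $C^{-1}\le u\le C$.}

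The equation $Y''-2\eta Y'=-\langle x_2\rangle^{-2}$ has a bounded, positive, increasing solution $Y(x_2)$, and $\mathcal LY\le-\langle x_2\rangle^{-2}$. Exhausting the plane by Dirichlet problems, we obtain a right inverse of $\mathcal L$ which is bounded from $\langle x\rangle^{-2}L^\infty$ to $L^\infty$. Write $p=p_1+p_2$, where $\sup\langle x\rangle^2|p_1|$ is small and $p_2\in C_c^\infty$. For small $p$ take $p_2=0$. A Neumann series gives a solution of $\mathcal Lu_1=p_1u_1$ with $|u_1-1|\le1/2$. Put
\[
\Phi_1=u_1/\Theta,\qquad\chi=L_{V+p}^{-1}(p_2\Phi_1)\in H^2,\qquad\Phi=\Phi_1-\chi .
\]
Then $L_{V+p}\Phi=0$.

By (\ref{below}), every nonnegative subsolution of $L_{V+p}$ in $H^1$ vanishes. The function $(\chi-\Phi_1)_+$ is such a subsolution; it lies in $H^1$ because $|\nabla\Phi_1|\le C\Phi_1$. Hence $\Phi\ge0$. As $\Phi_1\notin L^2$, we have $\Phi\not\equiv0$, and so $\Phi>0$. For large $C$ the functions $(\pm\chi-C\Phi_1)_+$ and $(\pm\chi-C\Phi)_+$ vanish near $\operatorname{supp}p_2$. They are then subsolutions in $H^1$ as well, so they vanish identically. Thus $\Phi$ and $\Phi_1$ are comparable, and we take $u=\Theta\Phi$. All derivatives of $u$ are bounded.

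\medskip
2. \emph{A formula for $\nabla u$.} Put
\[
F=-\Theta^2\int_{x_2}^\infty\Theta^{-2}pu\,dx_2',\qquad
S=-\Theta^2\int_{x_2}^\infty\Theta^{-2}\partial_{x_1}u\,dx_2' .
\]
Since $\partial_{x_2}f_0\ge\eta$, the function $F$ is Schwartz and $S$ is bounded. The equation for $u$ reads $\operatorname{div}(\Theta^{-2}\nabla u)=\Theta^{-2}pu$. It gives
\begin{equation}\label{stream}
\partial_{x_1}u=\Theta^2\partial_{x_2}(\Theta^{-2}S),\qquad
\partial_{x_2}u=F-\Theta^2\partial_{x_1}(\Theta^{-2}S).
\end{equation}
Eliminating $u$ and using $\Delta\Theta=\Theta$, we get $(\Delta-1)(S/\Theta)=\partial_{x_1}F/\Theta$. We claim that
\begin{equation}\label{S}
S=-\Theta\cdot\Big(G*\frac{\partial_{x_1}F}{\Theta}\Big)
=-\sum_j\big(e^{\omega_j\cdot x}G\big)*\Big(\frac{e^{\omega_j\cdot x+s_j^0}}{\Theta}\,\partial_{x_1}F\Big).
\end{equation}
The difference of the two sides, divided by $\Theta$, is a solution $q$ of $\Delta q=q$ for which each $e^{\omega_j\cdot x}q$ is bounded. The symbol of $\Delta-2\omega_j\cdot\nabla$ vanishes only at the origin, so $e^{\omega_j\cdot x}q$ is constant. Since $n\ge2$, this forces $q=0$.

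By (\ref{wake}) and (\ref{S}), $S$ and all its derivatives lie in $L^{7/2}$, and $\nabla S\in\X$. Outside any conic neighborhoods of $\omega_1,\dots,\omega_n$, the function $S$ decays rapidly with all its derivatives. Inside small such neighborhoods, $D^2f_0$ decays exponentially with all its derivatives. Therefore $S\,D^2f_0$ is a Schwartz function. By (\ref{stream}), $\nabla u$ and its derivatives lie in $L^{7/2}$, $D^2u\in\X$, and $V\nabla u\in L^2$.

So $h=-\ln u$ is bounded, $\nabla h\to0$ at infinity, $D^2h\in\X$ and $V\nabla h\in L^2$. Put
\[
\tilde v_0=p+2\Delta h,\qquad\theta=1/\Phi=\Theta e^h .
\]
Then $\tilde v_0=V+p-2\Delta\ln\Phi$, so $L_{\tilde v_0}\theta=0$. If $p\to0$, then $F\to0$ in the Schwartz space, and the same formulas give $\tilde v_0\to0$ in $\X$.

\medskip
3. \emph{Positivity.} The operator $L_{\tilde v_0}$ has a positive solution, so it is nonnegative. Its essential spectrum is $[1,\infty)$. Suppose that it has a zero eigenvalue, with eigenfunction $\chi>0$. For small $\varepsilon$ the function $(\chi-\varepsilon\theta)_+$ is a nonzero subsolution in $H^1$. It minimizes the quadratic form, and so it is positive everywhere. This contradicts $\theta\notin L^2$.

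\medskip
4. \emph{Splitting of $\theta$.} Take a smooth partition of unity $\{b_j\}$ on the unit circle with $b_j=1$ near $\omega_j$. In $B_R(0)$ solve
\[
\Delta\pi_j+2\nabla\ln\theta\cdot\nabla\pi_j=0
\]
with boundary values $b_j(x/R)$, and let $R\to\infty$ along a subsequence. The limits satisfy $\pi_j\ge0$ and $\sum\pi_j=1$, and $\theta_j=\pi_j\theta$ solves $L_{\tilde v_0}\theta_j=0$.

Fix $i$. Let $e_\pm$ be the two unit vectors with $e_\pm\cdot\omega_i=\varepsilon$, and let $\Sigma=\{x:\ e_+\cdot x>N,\ e_-\cdot x>N\}$. For small $\varepsilon$ and large $N$ we have $b_i(x/|x|)=1$ and $|\nabla\ln\theta-\omega_i|<\varepsilon/2$ on $\Sigma$. Then $\sum_\pm e^{-\varepsilon(e_\pm\cdot x-N)}$ is a supersolution in $\Sigma$, and it is at least $1$ on $\partial\Sigma$. By the maximum principle in $\Sigma\cap B_R(0)$, it bounds every $\pi_j$ with $j\ne i$.

So in a conic neighborhood of $\omega_i$ these $\pi_j$ decay exponentially and $\pi_i\to1$. Hence every $\theta_j$ is positive. Since $\theta_j\le C\Theta$, it has direction $\omega_j$. \qed

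\section{Proof of Proposition \ref{decay}}\label{s7}

In parts 1--7 we take $v_0\in C_c^\infty$ and prove (\ref{uniform}) on the interval of existence. From part 3 on, the constants $c,C$ depend only on $\delta$ and on bounds for $v_0$ in $\X$.

\medskip
1. \emph{Statement \ref{scat} applies to $v(t)$.} We work on a compact time interval. The symbol of the linear part of (\ref{NV}) is a polynomial plus a function which is homogeneous of degree one and smooth off the origin. So for large $N$ the linear propagator composed with $(1-\Delta)^{-N}$ has a kernel $O(\langle x\rangle^{-3})$. Duhamel's formula gives
\begin{equation}\label{duh}
|D^jv(t)|\le C\langle x\rangle^{-3}+C\sum_{i\le j+2N+1}\Big|\int_0^t\langle x\rangle^{-3}*|D^i(vw)|\,dt'\Big| .
\end{equation}
In particular $v(t)\in L^1$. The weights $b=(\langle x\rangle/\langle\varepsilon x\rangle)^{1/2}$ are uniformly in the Muckenhoupt class $A_2$. The weighted bound for the Beurling transform and integration by parts give
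\[
\int b\,|D^i(vw)|\le C\sum_{l\le i}\int b\,|D^lv|^2\le C\int b\,|v| .
\]
By (\ref{duh}) and Gronwall's lemma, $\langle x\rangle^{1/2}v\in L^1$. By interpolation, all derivatives of $v$ are $O(|x|^{-1/4})$. If all derivatives of $v$ are $O(|x|^{-\sigma})$ with $0<\sigma<2$, then those of $w$ are $O(|x|^{-\sigma}\ln|x|)$, and (\ref{duh}) improves $\sigma$ to any exponent below $\min(2\sigma,3)$. After finitely many steps we reach $5/2$.

\medskip
2. \emph{If $L_v>0$, then $\mathcal D$ and $\psi$ have no zeros.} For $0\le\tau\le1$ we have $L_{\tau v}>0$, so $\det_2(1+\tau K)>0$ and the solution $\psi_\omega$ for $\tau v$ exists. The function $\mu$ tends to $1$ at infinity and is continuous in $\tau$ in the supremum norm. By the strong maximum principle it stays positive. Thus $\psi_\omega>0$, and it has direction $\omega$. Put
\[
a=a_\omega=2\partial\ln\psi_\omega,\qquad a^0=2\partial(\omega\cdot x).
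\]
Then $|a^0|=1$, $a\to a^0$ at infinity, and $a-a^0\in L^{7/4}\cap L^\infty$ by (\ref{wake}).

For a real solution $\chi$ of $L_v\chi=0$, the function $g=2\partial\chi-a\chi$ satisfies
\begin{equation}\label{vekua}
2\bar\partial g=-a\bar g .
\end{equation}
Fix $|\lambda|>1$ and define $\zeta(x)$ by
\[
g=(\lambda-a^0)e^{\phi}\zeta+(1/\bar\lambda-a^0)e^{\bar\phi}\bar\zeta .
\]
This is possible because $|1/\bar\lambda-a^0|=|\lambda-a^0|/|\lambda|$. For constant $\zeta$ the right side solves (\ref{vekua}) with $a^0$ in place of $a$. Therefore
\[
|\bar\partial\zeta|\le|\lambda|^{-1}|\partial\zeta|+C_\lambda|a-a^0|\,|\zeta| .
\]

Suppose that $\mu=g_\lambda*(v\mu)$ is bounded, and let $\chi$ be the real or imaginary part of $e^\phi\mu$. Then $\mu,\nabla\mu$ and $\zeta$ tend to zero at infinity. By Statement \ref{beltrami}, $g=0$, so $\chi$ is a multiple of $\psi_\omega$. Since $\chi=o(|e^\phi|)$, it vanishes. Hence $\mathcal D(\lambda)\ne0$.

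Next take $\chi=\zeta_0\psi+\overline{\zeta_0\psi}$ with a constant $\zeta_0\ne0$. Then $\zeta\to\zeta_0$ at infinity, so $g$ has no zeros by Statement \ref{beltrami}. As $\zeta_0$ is arbitrary, $|2\bar\partial\psi-\bar a\psi|$ and $|2\partial\psi-a\psi|$ are nowhere equal. The first is smaller at infinity, and so everywhere. Thus $\psi/\psi_\omega$ has positive Jacobian. Its winding number on large circles is zero, so it has no zeros. We obtain
\begin{equation}\label{schur}
|Q-\bar a|<|P-a|,\qquad\text{where }\ P=2\partial\ln\psi,\quad Q=2\bar\partial\ln\psi .
\end{equation}
For fixed $P,Q$ this inequality defines a half-plane of values $a$. So it holds also for convex combinations of the $a_\omega(x)$.

\medskip
3. \emph{A conserved quantity.} While $L_v>0$, Jensen's formula and (\ref{dbar}) give
\begin{equation}\label{trace}
\alpha:=\operatorname{Tr}\big(K-\ln(1+K)\big)=-\ln\mathcal D\big|_{|\lambda|=1}
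=\frac2\pi\iint_{|\lambda|>1}|r|^2\ln|\lambda| .
\end{equation}
So $\alpha$ is constant in time. The eigenvalues of $K$ exceed $-1$, whence $1+K\ge e^{-1-\alpha}$. By continuity, $L_{v(t)}\ge e^{-1-\alpha}$ on the whole interval of existence. At $t=0$ we have $1+K\ge c$, and so $\alpha\le C\|K\|_{HS}^2\le C\|v_0\|_{L^2}^2$.

\medskip
4. \emph{Decay of $r$.} We claim that
\begin{equation}\label{rdecay}
\iint_{|\lambda|>\varrho}|\lambda|^N|r|^2\le C_{N,\varrho}\qquad\text{for all }N\text{ and all }\varrho>1 .
\end{equation}
We work at $t=0$. There $e^{\phi-\bar\phi}=e^{i\xi\cdot x}$, where $|\xi|=|\lambda|-|\lambda|^{-1}$ and the map $\lambda\mapsto\xi$ is bi-Lipschitz for $|\lambda|\ge2$. We use the inequality
\begin{equation}\label{pdo}
\Big\|\int e^{i\xi\cdot x}\sigma(x,\xi)F(x)\,dx\Big\|_{L^2_\xi}\le C\sup_x\|\sigma(x,\cdot)\|_{H^1}\,\|F\|_{L^{7/4}} .
\end{equation}
To prove it, let the supremum be $1$ and take $\varphi\in L^2$. By the Plancherel theorem and the Cauchy--Schwarz inequality,
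\[
\Big|\int e^{i\xi\cdot x}\sigma(x,\xi)\varphi(\xi)\,d\xi\Big|^2\le C\big(\langle\cdot\rangle^{-2}*|\check\varphi|^2\big)(x).
\]
The right side has $L^{7/6}$ norm at most $C\|\varphi\|_{L^2}^2$, and (\ref{pdo}) follows by duality.

By (\ref{fad}) and (\ref{gl}), $|D^j\mu|\le C_j$ for $|\lambda|\ge C$. By (\ref{dbar}), $|\dl D^j\mu|\le C_j|\lambda|^j|r|$. Let $B$ be a unit disc with a large center $\lambda_0$, and cut $D^j\mu$ off to the doubled disc $2B$. The result has $H^1_\lambda$ norm at most $C(1+|\lambda_0|^j\|r\|_{L^2(2B)})$. Integrate by parts $N$ times in the formula for $r$ and apply (\ref{pdo}). We get
\[
\|r\|_{L^2(B)}\le C_N\big(|\lambda_0|^{-N-1}+|\lambda_0|^{-1}\|r\|_{L^2(2B)}\big).
\]
Iterating this from the bound (\ref{trace}) proves (\ref{rdecay}).

\medskip
5. \emph{Bounds in $L^\infty$ and $H^{-1}$.} Put
\[
\rho=r\,\bar\psi/\psi,\qquad\nu=\frac{Q-\bar a}{P-a},\qquad|\nu|<1 .
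\]
Equation (\ref{dbar}) gives
\begin{equation}\label{rel}
\begin{gathered}
\dl\ln\psi=\rho,\qquad\dl P=\rho(\bar Q-P),\qquad\dl Q=\rho(\bar P-Q),\\
|\dl\ln(P-a)|\le2|r|,\qquad\dl\nu=\rho\,(1-|\nu|^2)\,\frac{\bar P-\bar a}{P-a}.
\end{gathered}
\end{equation}
For each individual solution, $r$ decays rapidly, and $\mu-1$ tends to zero in every $C^k$ as $\lambda\to\infty$, by (\ref{gl}). By the Cauchy--Pompeiu formula, each of the functions $F=P-\lambda$, $Q$, $\nu$ has an expansion $F\sim\sum_{j\ge1}F_j\lambda^{-j}$. The expansion is uniform in $x$, can be differentiated in $x$, and for any $\varrho>1$
\begin{equation}\label{coef}
F_j=\frac1{2\pi i}\oint_{|\lambda|=\varrho}\lambda^{j-1}F\,d\lambda+\frac1\pi\iint_{|\lambda|>\varrho}\lambda^{j-1}\dl F .
\end{equation}
We have $PQ+2\bar\partial P=1+v$ and $\bar\partial P=\partial Q$. Also $P_1\to0$ as $x\to\infty$, by uniformity. These facts give
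\begin{equation}\label{expand}
\begin{gathered}
Q_1=1+v,\qquad Q_2=-2\partial v,\qquad P_1=-w/3,\\
\lambda\nu=\frac{-\bar a+(1+v)\lambda^{-1}+Q_2\lambda^{-2}}{1-a\lambda^{-1}+P_1\lambda^{-2}}+O(\lambda^{-3}).
\end{gathered}
\end{equation}
So $\nu_1=-\bar a$ and $\nu_2=1+v-|a|^2$. Since $|\nu|<1$ and $|\dl\nu|\le|r|$, formula (\ref{coef}) bounds $\nu_1$ and $\nu_2$. Hence $|v|\le C$.

It follows that $\|K\|\le C$, and so $\alpha\ge c\|K\|_{HS}^2\ge c\|v\|_{H^{-1}}^2$. The first two bounds in (\ref{uniform}) are proved, and Lemma \ref{direction} now applies to all $\psi_\omega$ with uniform constants.

\medskip
6. \emph{A bound for $P$ and $Q$.} Let $\psi_\pm$ and $a_\pm$ correspond to $\omega=(\pm1,0)$, and put $d=a_+-a_-$. We first show that
\begin{equation}\label{sep}
|d|\ge c .
\end{equation}
Equation (\ref{vekua}) with $a=a_-$ and $\chi=\psi_+$ gives $|\bar\partial d|\le C|d|$. By the similarity principle the zeros of $d$ have positive index. As $d\to2$ at infinity, there are none. By (\ref{lower}) and (\ref{upper}), there is a fixed $N$ such that $\ln(\psi_+/\psi_-)$ has oscillation at least $1$ on every disc $B_N(x)$. So $|d|\ge c$ at some point of this disc. On $B_{2N}(x)$ the function $\ln|d|$ is bounded above and is harmonic up to a bounded term. Harnack's inequality gives (\ref{sep}).

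We next make an observation about functions $Z$ on $|\lambda|>1$.

\smallskip
$(*)$ \emph{Suppose that $Z(\infty)=0$, $|\dl Z|\le4|r|$, and the negative part of $\Re Z$ is bounded in $L^1_{loc}$. Then on each set $|\lambda|>\varrho>1$ the function $Z$ is the sum of a uniformly bounded holomorphic function and a function uniformly bounded in $H^1$ of all unit discs.}
\smallskip

Indeed, take $1<\varrho'<\varrho$ and subtract from $Z$ the Cauchy transform of $\dl Z$ restricted to $|\lambda|>\varrho'$. This transform has the stated $H^1$ bound by (\ref{rdecay}). The difference is holomorphic and vanishes at infinity. Its real part has zero circular means, so it is bounded in $L^1$ on the annulus $\varrho'<|\lambda|<\varrho$. The Schwarz formula completes the proof of $(*)$.

By Trudinger's inequality, $(*)$ bounds $e^{|Z|}$ in every $L^q$, $q<\infty$, on unit discs intersected with $|\lambda|>\varrho$. By (\ref{schur}), $P$ omits the segment $[a_-,a_+]$. So $(*)$ applies to
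\[
Z_1=i\ln\frac{P-a_+}{P-a_-},\qquad|\Re Z_1|<\pi .
\]
By (\ref{sep}), $|P-a_+|\ge c/(1+e^{|Z_1|})$. So $(*)$ applies also to $\ln((P-a_+)/\lambda)$. Together with (\ref{schur}), this bounds $P/\lambda$ and $Q/\lambda$ in the same $L^q$ spaces, uniformly in $x$ and $t$.

\medskip
7. \emph{Higher derivatives.} Call a function of $(x,t,\lambda)$ $k$-tame if, for all $q<\infty$ and $\varrho>1$, its $x$-derivatives of order at most $k$ have $L^q$ norm at most $C|\lambda_0|^C$ on each set
\[
B_1(x_0)\times\{|\lambda-\lambda_0|<1,\ |\lambda|>\varrho\},\qquad|\lambda_0|>1,
\]
uniformly in $x_0$ and $t$. Products of $k$-tame functions are $k$-tame. By part 6, $P$ and $Q$ are $0$-tame.

Suppose that they are $k$-tame. Then so is $\bar\psi/\psi$. Average (\ref{coef}) over $2<\varrho<3$, and use (\ref{rdecay}) and (\ref{rel}). We see that $v=Q_1-1$ and $w=-3P_1$ are bounded in $W^{k,q}$ of unit discs. So $\Delta\ln\psi=1+v-PQ$ is $k$-tame. By interior $L^q$ estimates, $P$ and $Q$ are $(k+1)$-tame.

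This induction completes the proof of (\ref{uniform}). Since $\partial_t\ln\psi=A\psi/\psi$, Sobolev's inequality in $x$ also shows that
\begin{equation}\label{logbound}
\nabla_{x,t}\ln\psi(x,t,\cdot)\ \text{ is bounded in }L^2_{loc}(|\lambda|>1),\text{ uniformly in }x,t .
\end{equation}
By Statement \ref{cauchy} the solution is global.

A general $v_0$ is the limit in $\X$ of functions $v_0^l\in C_c^\infty$ with $L_{v_0^l}\ge\delta/2$. By Statement \ref{cauchy} and interpolation, the solutions $(v^l,w^l)$ converge in $H^\infty$, locally uniformly in $t$. The limit is a global solution with data $v_0$, and it satisfies (\ref{uniform}).

\medskip
8. \emph{Limits at large times are reflectionless.} By interpolation, it remains to show that $(v,w)\to0$ in $L^\infty$. Suppose that $|v|+|w|\ge\varepsilon_0>0$ at points $(y_k,t_k)$ with $|t_k|\to\infty$. Put $R_k=|y_k|+|t_k|$. Let $\Lambda_k^l(\lambda)$ be the increment of $\ln\psi^l$ from $(0,0)$ to $(y_k,t_k)$. Then
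\begin{equation}\label{rot}
\rho^l(y_k,t_k,\cdot)=\rho^l(0,0,\cdot)\,e^{-2i\,\Im\Lambda_k^l}.
\end{equation}
By (\ref{logbound}), $\Lambda_k^l/R_k$ is bounded in $L^2_{loc}$. Also $|\dl\Lambda^l_k|\le2|r^l|$, and $\Lambda_k^l=\phi(y_k,t_k,\lambda)+o(1)$ as $\lambda\to\infty$. Pass to a subsequence in $l$ such that $\rho^l(0,0,\cdot)$ converges weakly in $L^2_{loc}$ to some $\rho_0$, and $\Lambda_k^l\to\Lambda_k$ strongly in $L^2_{loc}$ for each $k$.

Fix $\varrho>1$. Subtracting Cauchy transforms as in $(*)$ and letting $l\to\infty$, we write $\Lambda_k=\sigma_k+Z_k$ on $|\lambda|>\varrho$. Here $\sigma_k$ is bounded in $H^1_{loc}$, $Z_k$ is holomorphic, and $Z_k/R_k$ is locally bounded. The Laurent coefficients of $\lambda^3$ and $\lambda$ in $Z_k$ have moduli $|t_k|$ and $|y_k|/2$. So every limit point $Z$ of $Z_k/R_k$ is nonconstant. Integration by parts away from the zeros of $Z'$ shows that $e^{-2i\,\Im Z_k}\to0$ weak-$*$ in $L^\infty$. Since $\sigma_k$ is precompact in $L^2_{loc}$, we conclude that $\rho_0e^{-2i\,\Im\Lambda_k}\to0$ weakly in $L^2_{loc}$.

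We can therefore choose $l=l(k)$ so large that (\ref{rot}) tends weakly to zero and $(v^l-v,w^l-w)(t_k)\to0$ uniformly. Along a subsequence, the translates $(v^{l(k)},w^{l(k)})(y_k+\cdot,t_k)$ converge in $C^\infty_{loc}$. \emph{From now on $(v,w)$ denotes their limit.} It is nonzero at the origin and has bounded derivatives. It satisfies $\bar\partial w=-3\partial v$ and the assumptions on $v$ in Lemma \ref{direction}.

Fix $\omega$. Along a further subsequence the translated functions $\psi_\omega$, normalized at the origin, converge to a positive solution $e^{f_\omega}$ for $L_v$. It inherits (\ref{upper}), so it has direction $\omega$. Put $a_\omega=2\partial f_\omega$.

Fix also $x$, and consider the functions $\nu$ at $(y_k+x,t_k)$. By (\ref{rel}), $\dl\nu$ is the product of (\ref{rot}) and a bounded continuous function of three quantities: $\nu$, $\ln((P-a)/\lambda)$, and the increment of $\ln\psi$ from $y_k$ to $y_k+x$. All three are bounded in $H^1_{loc}(|\lambda|>1)$. For the second we apply $(*)$ to its negative, and for the third we use (\ref{logbound}). Hence $\dl\nu\to0$ weakly. By (\ref{rdecay}) and (\ref{coef}), averaged in $\varrho$, the coefficients of the expansion pass to the limit.

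Thus for every $x$ and $\omega$ there is a \emph{holomorphic} function $\nu$ on $|\lambda|>1$, with $|\nu|\le1$, which satisfies (\ref{expand}) for the limit $(v,w)$ and $a=a_\omega(x)$.

\medskip
9. \emph{Absence of reflectionless potentials in $H^{-1}$.} Put $\zeta=1/\lambda$. By the Schwarz lemma, $S=\lambda\nu$ is bounded by $1$ in $|\zeta|<1$. So $|a|\le1$. If $\beta=1-|a|^2$ is positive, then the function
\[
S_1=\frac1\zeta\,\frac{S+\bar a}{1+aS}=\frac{\beta+v+(Q_2+\bar aP_1)\zeta}{\beta+av\zeta}+O(\zeta^2)
\]
is also bounded by $1$. Hence $\tau=S_1(0)=1+v/\beta$ lies in $[-1,1]$, and $|S_1'(0)|\le1-\tau^2$. The last inequality reads $|Q_2+\bar aP_1-\tau av|\le(1+\tau)|v|$. Consequently
\begin{equation}\label{three}
|\nabla f_\omega|\le1,\qquad v\le0,\qquad|Q_2+\bar a_\omega P_1-a_\omega v|\le2|v| .
\end{equation}
If $|a|=1$, then $S$ is constant. In that case $v=Q_2+\bar aP_1=0$, and (\ref{three}) holds too.

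We may now use (\ref{grad}) with $m=1$. Since $v\in H^{-1}\cap C^1$, the set $\{|v|>\sigma\}$ is covered by $C\sigma^{-6}$ unit discs for $0<\sigma\le1$. This is seen by testing $v$ against sums of disjoint bumps of radius $c\sigma$. Take $\sigma=N^{-3}$. Then $|\nabla f_\omega-\omega|\le CN^{-1/40}$ for all $\omega$, outside a bounded set of area at most $CN^{20}$. Summing over dyadic $N$, we find a function $\epsilon(x)$ such that
\[
|\nabla f_\omega(x)-\omega|\le\epsilon(x)\ \text{ for all }\omega,\qquad
\epsilon(x)\to0\ \text{ as }x\to\infty,\qquad\epsilon\in L^q,\quad q=1000 .
\]

Subtract the expressions in the last inequality of (\ref{three}) for $\omega$ and $-\omega$. For every complex $e$ with $|e|=1$ we get
\[
|\bar eP_1-ev|\le2|v|+\epsilon\,(|P_1|+|v|).
\]
A suitable $e$ makes the left side equal to $|P_1|+|v|$. Therefore
\begin{equation}\label{convex}
|P_1|\le(1+4\epsilon)|v|\qquad\text{where }\epsilon\le1/2 .
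\end{equation}

Since $\bar\partial P_1=\partial v$, there is a real function $F$ with $\Delta F=-v=|v|$ and $4\partial^2F=-P_1$. The smaller eigenvalue of $D^2F$ is $(|v|-|P_1|)/2$. By (\ref{convex}) it is at least $-2\epsilon|v|$ for large $|x|$. Put
\[
M(R)=\int_{B_R(0)}|v|\,dx=R\int_0^{2\pi}\partial_RF(Re^{i\varphi})\,d\varphi .
\]
For a fixed cutoff function $\Phi$, the functions $R^{-1}\Phi(x/R)$ tend weakly to zero in $H^1$. As $v\le0$ and $v\in H^{-1}$, this gives $M(R)=o(R)$. Integrate the lower bound for $(M(R)/R)'$ from a large $R$ to infinity, and apply H\"older's inequality on dyadic annuli:
\[
M(R)\le2R\int_{|x|>R}\frac{\epsilon|v|}{|x|}\,dx
\le C\|\epsilon\|_{L^q(|x|>R)}\sum_{j\ge0}2^{-j}M(2^{j+1}R)^{1-1/q}.
\]
For large $R_0$, let $M_*=\sup_{R\ge R_0}R_0M(R)/R$, which is finite. The last inequality gives $M_*\le C\|\epsilon\|_{L^q(|x|>R_0)}M_*^{1-1/q}$. Hence
\[
M(R_0)\le M_*\le C\|\epsilon\|^q_{L^q(|x|>R_0)}\to0,\qquad R_0\to\infty .
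\]
Since $M$ is nondecreasing, $v\equiv0$. Then $w$ is entire, and by (\ref{convex}) it vanishes for large $|x|$. So $w\equiv0$. This contradicts part 8 and completes the proof. \qed

\begin{thebibliography}{KVZ}
\small
\bibitem[AIM]{AIM} K. Astala, T. Iwaniec, G. Martin, \emph{Elliptic partial differential equations and quasiconformal mappings in the plane}, Princeton Univ. Press, 2009.
\bibitem[AP]{AP} K. Astala, L. P\"aiv\"arinta, Calder\'on's inverse conductivity problem in the plane, Ann. of Math. 163 (2006).
\bibitem[CMS]{CMS} R. Croke, J. Mueller, A. Stahel, Transverse instability of plane wave soliton solutions of the Novikov--Veselov equation, arXiv:1304.1489.
\bibitem[GN]{GN} P.G. Grinevich, S.P. Novikov, Two-dimensional ``inverse scattering problem'' for negative energies and generalized-analytic functions. I, Funct. Anal. Appl. 22 (1988).
\bibitem[HN]{HN} G.M. Henkin, R.G. Novikov, The $\bar\partial$-equation in the multidimensional inverse scattering problem, Russian Math. Surveys 42 (1987).
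\bibitem[K1]{K1} A. Kazeykina, A large time asymptotics for the solution of the Cauchy problem for the Novikov--Veselov equation at negative energy with non-singular scattering data, Inverse Problems 28 (2012), 055017.
\bibitem[K2]{K2} A. Kazeykina, Absence of solitons with sufficient algebraic localization for the Novikov--Veselov equation at nonzero energy, arXiv:1201.2758.
\bibitem[KK]{KK} A. Kazeykina, C. Klein, Numerical study of blow-up and stability of line solitons for the Novikov--Veselov equation, arXiv:1607.01987.
\bibitem[KM]{KM} A. Kazeykina, C. Mu\~noz, Dispersive estimates for rational symbols and local well-posedness of the nonzero energy NV equation. II, arXiv:1603.06600.
\bibitem[KN]{KN} A.V. Kazeykina, R.G. Novikov, Absence of exponentially localized solitons for the Novikov--Veselov equation at negative energy, arXiv:1102.0692.
\bibitem[KVZ]{KVZ} R. Killip, M. Vi\c san, X. Zhang, Low regularity conservation laws for integrable PDE, Geom. Funct. Anal. 28 (2018).
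\bibitem[LT]{LT} Long-time asymptotics for the zero-energy Novikov--Veselov equation with critical and subcritical initial data, arXiv:2612.40306.
\bibitem[M]{M} S.V. Manakov, The inverse scattering method and two-dimensional evolution equations, Uspekhi Mat. Nauk 31 (1976).
\bibitem[Mi1]{Mi1} T. Mizumachi, Stability of line solitons for the KP-II equation in $\R^2$, I and II, arXiv:1303.3532, arXiv:1512.08334.
\bibitem[Mi2]{Mi2} T. Mizumachi, Spectral stability of resonant Y-solitons for the KP-II equation, arXiv:2610.16378.
\bibitem[MP]{MP} M. Music, P. Perry, Global solutions for the zero-energy Novikov--Veselov equation by inverse scattering, Nonlinearity 31 (2018).
\bibitem[MT]{MT} T. Mizumachi, N. Tzvetkov, Stability of the line soliton of the KP-II equation under periodic transverse perturbations, Math. Ann. 352 (2012).
\bibitem[MV]{MV} F. Merle, L. Vega, $L^2$ stability of solitons for KdV equation, Int. Math. Res. Not. (2003).
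\bibitem[N]{N} R.G. Novikov, The inverse scattering problem on a fixed energy level for the two-dimensional Schr\"odinger operator, J. Funct. Anal. 103 (1992).
\bibitem[Ne]{Ne} C.M. Newman, A surface view of first-passage percolation, Proc. ICM, Z\"urich, 1994.
\bibitem[NPT]{NPT} A. Nachman, P. Perry, D. Tataru, Large data global well-posedness for the modified Novikov--Veselov system, arXiv:2511.21564.
\bibitem[NV]{NV} S.P. Novikov, A.P. Veselov, Finite-zone, two-dimensional, potential Schr\"odinger operators. Explicit formulas and evolution equations, Soviet Math. Dokl. 30 (1984).
\bibitem[P]{P} L. Pompili, On the B\"acklund transform and the stability of the line soliton of the KP-II equation on $\R^2$, arXiv:2412.12530.
\bibitem[R]{R} C. Remling, The absolutely continuous spectrum of Jacobi matrices, Ann. of Math. 174 (2011).
\bibitem[TT]{TT} I.A. Taimanov, S.P. Tsarev, Two-dimensional rational solitons and their blow-up via the Moutard transformation, arXiv:0801.3225.
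\bibitem[Wu]{Wu} D. Wu, Stability of Kadomtsev--Petviashvili multi-line solitons, Nonlinearity 38 (2025).
\end{thebibliography}

\end{document}
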